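\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\nbh}{\mathcal{N}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tmix}{T_{\textup{mix}}}

\begin{document}

\title{Optimal mixing of the switch chain\\ for monotone graphs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis, Graham and Holmes conjectured that the switch chain on the perfect matchings of a
monotone graph mixes in $O(n^2\log n)$ steps. The best published bound is $O(n^7\log n)$.
We prove the bound $O(w^5\log w\cdot n^2\log n)$, where the width $w$ is the side of the largest
square of 1's on the diagonal of the biadjacency matrix. We also prove the conjectured bound for
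chain graphs of any width, and more generally for chordal bipartite graphs with no induced domino.
Thus the conjecture holds in every hereditary class of monotone graphs that omits a complete
bipartite graph or the domino. We do not prove it for all monotone graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Permutation tests for truncated data call for a random permutation in which each item is confined
to an interval of positions, that is, a random perfect matching in a bipartite graph.
Polynomial time algorithms exist for all bipartite graphs~\cite{JSV,CGVY}, but they are
elaborate. Diaconis, Graham and Holmes~\cite{DGH} suggested simply exchanging the partners of
two random vertices whenever this is allowed. They conjectured that $O(n^2\log n)$ steps of this
\emph{switch chain} are enough if the graph is \emph{monotone}, meaning that both ends of the
intervals are nondecreasing.

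Dyer, Jerrum and M\"uller~\cite{DJM} proved the bound $O(n^7\log n)$ for monotone graphs, using
canonical paths. They noted that the conjectured bound was unknown even for \emph{chain graphs},
whose intervals all start at the first position. For those, Matthews~\cite{Mat} had obtained
$O(n^3\log n)$. Blumberg~\cite{Blu} had obtained $r^{O(r)}n^4$ for intervals of length at most~$r$.

Our main result, Theorem~\ref{thm:main}, bounds the mixing time of every monotone graph by
$O(w^5\log w\cdot n^2\log n)$. The \emph{width} $w$ is at most the maximum degree and may be far
smaller, since a long interval is harmless if the restrictions are tight on the other side of the
diagonal. So the conjecture is true for bounded width, and true within a factor $n^{o(1)}$ for width
$n^{o(1)}$. The same proof recovers the bound of~\cite{DJM} for all widths, without canonical paths.
A separate coupling argument, Theorem~\ref{thm:domino}, settles the conjecture for chain graphs.
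The order $n^2\log n$ is best possible in both theorems. These results fall short of the full
conjecture, which remains open for wide graphs that contain dominoes.

The main proof has two ingredients. The first is a Bochner-type inequality valid for every
monotone graph. We expand the square of the Laplacian over triples of rows, following
Caputo~\cite{Cap}; see also~\cite{BCDP}. Fu, Qin and Wang~\cite{FQW} recently used this expansion
for binary matrices with fixed margins. In their setting every triple contributes a nonnegative
term. Here the dominoes contribute negative terms, and we absorb these into a sum of squares
modelled on the Hodge Laplacian of a graph.

The second ingredient turns this inequality into a logarithmic Sobolev inequality. Applying
Bochner's formula to an extremal function is an idea of Rothaus~\cite{Rot}. Discrete chains lack the
chain rule that it needs, and we replace this by induction on the graph, in the spirit of Lee and
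Yau~\cite{LY}. Miao and Yin~\cite{MY} have recently reached a logarithmic Sobolev inequality for
the monomer-dimer model by a different route.

\subsection{Notation and definitions}

Let $G$ be a bipartite graph with $n\ge2$ rows and $n$ columns, each indexed by $[n]=\{1,\dots,n\}$.
We regard its edge set $E$ as a set of \emph{cells} of the biadjacency matrix, and write $\nbh(i)$ for the
set of columns adjacent to row~$i$. The set $\Omega$ of perfect matchings is always assumed nonempty.
The \emph{points} of $\pi\in\Omega$ are its cells $(i,\pi(i))$. Throughout, $C$ denotes an absolute
constant, whose value may change from line to line.

\subsection{The switch chain}

Two points $(i,j)$ and $(k,l)$ can be \emph{switched} if $(i,l),(k,j)\in E$. The switch replaces the
first pair by the second. This defines the \emph{switch graph} on~$\Omega$, with Laplacian and
Dirichlet form
\[
 Lf(\pi)=\sum_{\pi'\sim\pi}\bigl(f(\pi)-f(\pi')\bigr),\qquad
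 \CE(f)=\langle f,Lf\rangle=\sum_{\{\pi,\pi'\}:\,\pi\sim\pi'}\bigl(f(\pi)-f(\pi')\bigr)^2 .
\]
Inner products and norms use counting measure. In one step, the switch chain draws two rows
independently and uniformly, and switches their points if the rows differ and the switch is allowed.
Its transition matrix is $P=I-2L/n^2$. The mixing time $\tmix(\varepsilon)$ is the least $t$ for which
$P^t(\pi,\cdot)$ is within total variation distance $\varepsilon$ of uniform for every~$\pi$.
We take $\varepsilon\le 1/2$.

Section~\ref{sec:classes} treats domino-free graphs and collects the facts we need about monotone
graphs. Section~\ref{sec:analysis} proves the main theorem. Section~\ref{sec:conclusions}
describes what is left open.

\section{Graph classes}\label{sec:classes}

\subsection{Domino-free graphs}

The \emph{domino} consists of two 4-cycles sharing an edge. A bipartite graph is \emph{chordal
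bipartite} if all its induced cycles have length four. For such a graph the switch graph is connected
and has diameter at most~$n$~\cite[Section~2.1]{DJM}. Chain graphs have no induced pair of disjoint
edges, so they are chordal bipartite and have no induced domino.

\begin{theorem}\label{thm:domino}
If $G$ is chordal bipartite and has no induced domino, then
$\tmix(\varepsilon)\le\lceil\frac14n^2\ln(n/\varepsilon)\rceil$.
\end{theorem}

\begin{proof}
We use path coupling~\cite{BD}. Let $X$ contain $(i,j),(k,l)$, and let $Y$ be obtained by switching these
points. We couple the choice $\{i,k\}$ in each copy with a choice of equal rows in the other. This is
possible since $1/n\ge2/n^2$, and it makes the copies equal with probability $4/n^2$. A pair of rows
disjoint from $\{i,k\}$ is used in both copies, and leaves them adjacent.

It remains to couple the pairs $\{i,r\}$ and $\{k,r\}$ for each other point $(r,c)$. Let $I$ be the set of rows in
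$\{i,k\}$ adjacent to~$c$, and let $J=\nbh(r)\cap\{j,l\}$. In either copy, $(r,c)$ can be switched with one of
the two points in rows $i,k$ exactly when that point lies in $I\times J$. If $|I|=|J|=1$ the six vertices induce a
domino, so there are three cases.
\begin{itemize}
\item If $I$ or $J$ is empty, neither copy moves.
\item If $|J|=2$, use the same pair of rows $\{v,r\}$ in both copies. For $v\notin I$ neither copy moves.
For $v\in I$ both acquire the point $(v,c)$, and they then differ by a switch in columns $j,l$.
\item If $|I|=2$ and $|J|=1$, each copy has one valid move, and we couple these. Both copies then match
$r$ to the column in~$J$, and they differ by a switch in rows $i,k$.
\end{itemize}
So the expected distance after one step is $1-4/n^2$, and the result follows from the diameter bound.
\end{proof}

Consider the chain graph with $\nbh(i)=[1,\min\{i+1,n\}]$. A perfect matching is determined by the set
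of $i<n$ with $\pi(i)=i+1$, and every set occurs. Each switch adds or removes one element of this set, and
each element can be added or removed by exactly one switch. The chain is therefore a walk on the
$(n-1)$-cube that flips each coordinate with probability $2/n^2$. Its mixing time is $\Theta(n^2\log n)$.

\subsection{Monotone graphs}

From now on $G$ is \emph{monotone}: $\nbh(i)=[\alpha_i,\beta_i]$, with $\alpha_i$ and $\beta_i$ nondecreasing in~$i$.
A \emph{block} is a product of two intervals that is contained in~$E$. The definition gives at once that
\begin{equation}\label{eq:block}
 (i,l),(k,j)\in E,\ \ i\le k,\ \ j\le l\quad\Longrightarrow\quad [i,k]\times[j,l]\text{ is a block.}
\end{equation}

Let $a=(i,j)$ and $b=(k,l)$ be points with $i<k$. If $j>l$ they form an \emph{inversion}. By~\eqref{eq:block}
an inversion can always be switched, and we call this switch \emph{falling}. If $j<l$ and the points can be switched,
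we call the switch \emph{rising} and write $a\to b$. Then $b$ is a \emph{successor} of~$a$, and $a$ is a
\emph{predecessor} of~$b$. Each edge of the switch graph is rising from one end, its \emph{lower} end, and
falling from the other. Falling switches reduce the number of inversions. So the switch graph is connected,
and $E$ contains the diagonal.

The \emph{width} of $G$ is the largest $m$ such that $[s,s+m-1]^2$ is a block for some~$s$. The chain graph
displayed above has width~2. We fix an integer $w\ge2$ and assume that $G$ has width at most~$w$.

\begin{lemma}\label{lem:basic}
Let $\pi\in\Omega$.
\begin{enumerate}
\item[(a)] A block contains at most $w$ points of $\pi$.
\item[(b)] A point and all its successors lie in one block, and the same holds for its predecessors.
So it has fewer than $w$ of each.
\item[(c)] The point $(i,j)$ belongs to at least $|i-j|$ inversions.
\item[(d)] Deleting the rows and columns of some points of $\pi$ leaves a monotone graph of width at most~$w$.
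\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $[i,k]\times[j,l]$ contain $m$ points. By~\eqref{eq:block} we may enlarge it so that $l=\beta_i$ and
$j=\alpha_k$. The first $i-1$ rows are matched into $[1,l]$, so $l\ge i+m-1$. Similarly $k\ge j+m-1$. Also
$k\ge i+m-1$ and $l\ge j+m-1$. Hence the block contains $[s,s+m-1]^2$ for $s=\max\{i,j\}$.

(b) Let $k$ be the last row and $l$ the last column of a successor of $(i,j)$. Then $(i,l),(k,j)\in E$,
and~\eqref{eq:block} applies. Predecessors are symmetric.

(c) If $j>i$, at least $j-i$ of the first $j-1$ columns are matched to rows after~$i$. The case $j<i$ is symmetric.

(d) Monotonicity is inherited. The diagonal of a square block of the smaller graph extends to a perfect matching
of~$G$, and lies in a block of $G$ by~\eqref{eq:block}. Now use~(a).
\end{proof}

We also need to know that a local pattern is not too unlikely, with a bound independent of~$n$. Uncrossing
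arguments like the following one are used in~\cite{BR}.

\begin{lemma}\label{lem:measure}
Let $\tau\subseteq[s,t]^2$ be a set of points of some perfect matching. Then at least
$e^{-4w}w^{-(t-s+1)}|\Omega|$ perfect matchings contain~$\tau$. Also $|\Omega|\le w^n$.
\end{lemma}

\begin{proof}
Let $Z[s,t]$ count the perfect matchings of the subgraph induced by the rows and columns in $[s,t]$, with
$Z=1$ for an empty interval. If such a matching omits $(s,s)$, its points in row $s$ and column $s$ form an
inversion, and switching them creates $(s,s)$. Lemma~\ref{lem:basic}(b) then gives $Z[s,t]\le wZ[s+1,t]$.
Hence $Z[s,t]\le w^{t-s+1}$.

Next we show that $Z[s,u]\le e^{2w}Z[s,t]\,Z[t+1,u]$ for $s\le t<u$. Let $Z_m$ count the matchings of $[s,u]$ with
exactly $m$ points in $[s,t]\times[t+1,u]$. Each also has $m$ points in $[t+1,u]\times[s,t]$, and the $m^2$ pairs
are inversions. Switching one pair gives a matching counted by $Z_{m-1}$, with points $a\to b$ such that
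$a\in[s,t]^2$ and $b\in[t+1,u]^2$. In a given matching, \eqref{eq:block} shows that all the possible $a$ lie in a
block with last cell $(t+1,t+1)$. So there are at most $w$ of them, and likewise at most $w$ choices of~$b$.
Thus $m^2Z_m\le w^2Z_{m-1}$, and $\sum_mZ_m\le Z_0\sum_mw^{2m}/m!^2\le e^{2w}Z_0$. Consequently
\[
 |\Omega|\le e^{4w}w^{t-s+1}Z[1,s-1]\,Z[t+1,n].
\]
Finally, take a perfect matching containing~$\tau$. Use the switches just described to remove all points that cross
the cut after $s-1$, and then all that cross the cut after~$t$. This does not disturb~$\tau$, so some matching of $[s,t]$
contains~$\tau$. It extends to $G$ in $Z[1,s-1]\,Z[t+1,n]$ ways.
\end{proof}

\section{Analysis of the switch chain}\label{sec:analysis}

\subsection{Logarithmic Sobolev inequalities}

For a nonempty set $S$ of matchings, put
\[
 \Ent_S(f^2)=\sum_{\pi\in S}f(\pi)^2\ln\frac{|S|\,f(\pi)^2}{\sum_Sf^2}.
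\]
The \emph{log-Sobolev constant} $\rho$ is the largest number such that $\rho\Ent_\Omega(f^2)\le\CE(f)$ for all~$f$.
Let $\gamma$ be the least nonzero eigenvalue of~$L$. We use the following standard facts; see
\cite[Section~2.2]{SC} and~\cite[Theorem~3.7]{DSC}.

\begin{lemma}\label{lem:standard}
Suppose $|\Omega|\ge2$.
\begin{enumerate}
\item[(a)] Either $\rho=\gamma/2$, or there is a positive nonconstant function $g$ with $\|g\|^2=|\Omega|$ and
$Lg=\rho\,g\ln g^2$.
\item[(b)] Let $c\ge0$ and $s\ge(4\rho)^{-1}\max\{0,\ln\ln|\Omega|\}+c/\gamma$. Then for every $\pi$, the density of
$e^{-sL}(\pi,\cdot)$ is within $e^{1-c}$ of~$1$ in $L^2$ of the uniform distribution.
\end{enumerate}
\end{lemma}

\subsection{Three rows at a time}\label{sec:bochner}

Fix $f:\Omega\to\mathbb R$. For an edge $e=\{\pi,\pi'\}$ of the switch graph, let $y_e=|f(\pi)-f(\pi')|$. When $e$ is the
rising switch $a\to b$ from~$\pi$, we also write $y_{ab}(\pi)$. These numbers form a nonnegative flow on the points
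of~$\pi$, with divergence
\[
 \dv_a(\pi)=\sum_{b:\,a\to b}y_{ab}(\pi)-\sum_{b:\,b\to a}y_{ba}(\pi).
\]

The four cells involved in a switch form a \emph{rectangle} $R=\{i,k\}\times\{j,l\}$, with $i<k$ and $j<l$. Let $\Omega_R$ be the
set of perfect matchings of the graph obtained by deleting these rows and columns, and let $\CE^R$ be its Dirichlet
form. We keep the original row and column labels. Each $\sigma\in\Omega_R$ extends to the two ends of one edge $e$ of
the switch graph, and we put $y_R(\sigma)=y_e$. Thus $\CE(f)=\sum_R\|y_R\|^2$.

An \emph{orbit} is the set of perfect matchings that agree with a given one outside three given rows. It corresponds
to a $3\times3$ monotone matrix containing the diagonal. If a cell next to the diagonal is missing, the orbit has at
most two elements. Otherwise there are three types, in each of which we call the diagonal matching the \emph{bottom}.
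\begin{itemize}
\item A \emph{full} orbit has all nine cells, and its switch graph is $K_{3,3}$. At the bottom, the points satisfy
$a\to b\to c$ and $a\to c$. We put $K=y_{ac}-y_{ab}-y_{bc}$, evaluated there. The two matchings with one inversion
each have two rising switches, which share a tail or a head. The two matchings with two inversions each have one
rising switch. We call these two edges $u$ and~$u'$.
\item A \emph{square} orbit lacks one corner cell, and its switch graph is a 4-cycle. Only the bottom has two rising
switches, $a\to b\to c$. We let $D$ be the alternating sum of $f$ around the cycle.
\item A \emph{domino} orbit lacks both corner cells, and its switch graph is a path with two edges. These are the rising
switches $a\to b\to c$ at the bottom.
\end{itemize}
Define the nonnegative quantity
\[
 \CR=\sum_{\pi}\sum_{a\in\pi}\dv_a(\pi)^2+\sum_{\text{full}}\bigl(K^2+y_u^2+y_{u'}^2\bigr)
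     +\sum_{\text{square}}\bigl(2D^2+2y_{ab}y_{bc}\bigr).
\]
The next inequality does not involve the width.

\begin{lemma}\label{lem:bochner}
$\displaystyle\|Lf\|^2\ge\sum_R\CE^R(y_R)+\CR$.
\end{lemma}

\begin{proof}
Expand $Lf(\pi)^2$ as a sum over ordered pairs of switches available at~$\pi$, and sum over~$\pi$. Pairs of equal
switches give $2\CE(f)$.

Two switches on disjoint rows generate a 4-cycle in the switch graph. The terms at its four vertices total twice the square
of the alternating sum of $f$ around it. That alternating sum is the change in the signed difference of $f$ across either
switch when the other switch is made. Passing to absolute values can only reduce this change. So disjoint pairs give at least
$\sum_R\CE^R(y_R)$.

Two switches sharing one row lie in a unique orbit. A square orbit contributes $2D^2$, and a domino orbit contributes at least
$-2y_{ab}y_{bc}$. A full orbit $O$ contributes $\|L_Of\|^2-2\langle f,L_Of\rangle$, where $L_O$ is its Laplacian. The nonzero
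eigenvalues of $L_O$ are 3 and~6, so this is at least $\langle f,L_Of\rangle$, the sum of $y_e^2$ over its nine edges. For the three
edges at the bottom,
\[
 y_{ab}^2+y_{bc}^2+y_{ac}^2=K^2+2y_{ab}y_{ac}+2y_{ac}y_{bc}-2y_{ab}y_{bc}.
\]
For the two rising edges at a matching with one inversion we use $y_e^2+y_{e'}^2\ge2y_ey_{e'}$.

Call two rising switches from the same matching a \emph{fork} if they share a tail or a head, and a \emph{path} if they have
the form $a\to b\to c$. By Lemma~\ref{lem:basic}(b), every fork lies in a full orbit. Every path is at the bottom of an orbit of
one of the three types. Collecting terms, we find that $\|Lf\|^2-\sum_R\CE^R(y_R)$ is at least
\[
 \Bigl[2\CE(f)+2\sum_{\text{forks}}y_ey_{e'}-2\sum_{\text{paths}}y_ey_{e'}\Bigr]
 +\sum_{\text{full}}\bigl(K^2+y_u^2+y_{u'}^2\bigr)+\sum_{\text{square}}\bigl(2D^2+2y_{ab}y_{bc}\bigr).
\]
The bracket is exactly $\sum_\pi\sum_a\dv_a(\pi)^2$.
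\end{proof}

The \emph{reach} of the rectangle $R=\{i,k\}\times\{j,l\}$, or of any switch on it, is $h=\max\{|k-j|,|l-i|\}$. Since
$(k-j)+(l-i)=(k-i)+(l-j)$, all of $i,j,k,l$ lie in an interval of at most $2h+1$ integers. Reach is not bounded in terms of~$w$,
but it is bounded on average.

\begin{lemma}\label{lem:reach}
$\sum_eh(e)y_e^2\le13w\,\CE(f)+2\CR$.
\end{lemma}

\begin{proof}
At the upper end of~$e$, one of the two switched points belongs to at least $h(e)$ inversions, by Lemma~\ref{lem:basic}(c).
So $e$ lies in at least $h(e)-1$ orbits with three or more elements. We bound the sum of $y_e^2$ over all pairs consisting of
such an orbit and one of its edges~$e$. There are three cases.

First, the lower end of $e$ may have a second rising switch in the orbit. That switch shares a point with $e$ and determines the
orbit. So each $e$ occurs fewer than $4w$ times in this way, and the total is at most $4w\CE(f)$.

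Second, $e$ may be $u$ or $u'$ in a full orbit. Then $y_e^2$ is a term of~$\CR$.

Third, $e$ may be an edge of a square orbit that does not meet the bottom. The opposite edge $e'$ does meet the bottom, and
$y_e^2\le2D^2+2y_{e'}^2$. By the count in the first case, the total is at most $4\sum D^2+8w\CE(f)$.

These sum to at most $12w\CE(f)+2\CR$. Adding $\CE(f)$ gives the lemma.
\end{proof}

\subsection{Recovering the Dirichlet form}

The quantity $\CR$ alone is not enough for our purpose, because the flow $y$ may be almost free of divergence. However,
a switch near a point can remove one of its outgoing edges, and the flow must then adjust. We now measure the cost of that
adjustment.

Put $H=52w^2$. For a rectangle $R$ with rows $i,k$, let $T(R)$ consist of the rows other than $i,k$ in
$[i,i+2H]\cup[k,k+2H]$, so that $|T(R)|\le4H$. Let $\CE^R_T$ be the part of $\CE^R$ arising from switches that involve a row of
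$T(R)$, and let
\[
 \CT=\sum_R\CE^R_T(y_R).
\]

\begin{lemma}\label{lem:recover}
$\CE(f)\le C\bigl(w^4\CR+w^2\CT\bigr)$.
\end{lemma}

\begin{proof}
Call a rising switch $a\to b$ \emph{maximal} if no other successor of $a$ has both a later row and a later column than~$b$.
If $a\to b$ is not maximal, there is a maximal $a\to c$ with $c$ later than $b$ in both coordinates. Then $a,b,c$ are the bottom of a
full orbit, and $y_{ab}\le y_{ac}+|K|$. Each orbit is used at most once, and each $a\to c$ fewer than $w$ times. Hence
\begin{equation}\label{eq:maximal}
 \CE(f)\le2\CR+2w\sum_{e\text{ maximal}}y_e^2 .
\end{equation}
If $a\to b$ is maximal and $b\to c$, then $c$ is not a successor of~$a$, so $a,b,c$ are the bottom of a square or a domino orbit.
We divide the maximal switches $a\to b$ into three groups.

\emph{Group I: the reach exceeds $H$.} By Lemma~\ref{lem:reach}, the sum of $y_e^2$ over this group is at most
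$(13w\CE(f)+2\CR)/H$.

\emph{Group II: the reach is at most $H$, and every successor of $b$ gives a square orbit.} The flow into $b$ is at least $y_{ab}$, so
$y_{ab}\le|\dv_b|+\sum_{c:\,b\to c}y_{bc}$. Multiplying by $y_{ab}$ and using $2y_{ab}|\dv_b|\le y_{ab}^2+\dv_b^2$ gives
\[
 y_{ab}^2\le\dv_b^2+\sum_{c:\,b\to c}2y_{ab}y_{bc}.
\]
Every term on the right belongs to $\CR$, and none is used more than $w$ times. The sum over this group is at most $w\CR$.

\emph{Group III: the reach is at most $H$, and some successor $c$ of $b$ gives a domino orbit.} Let $a=(i,j)$ and $b=(k,l)$ be points
of~$\pi$, choose one such~$c$, and let $\pi'$ be the result of switching $b$ and~$c$. The column of $c$ is not adjacent to row~$i$, and the
row of $c$ is not adjacent to column~$j$. So neither $c$ nor the two new points can be switched with~$a$. In passing from $\pi$ to~$\pi'$, the point
$a$ therefore loses the successor $b$, and its other successors and predecessors $p$ are unchanged. There are fewer than $2w$ of these.
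Comparing $\dv_a(\pi)$ with $\dv_a(\pi')$ gives
\begin{equation}\label{eq:destroy}
 y_{ab}(\pi)^2\le3\dv_a(\pi)^2+3\dv_a(\pi')^2+6w\sum_p\bigl(y_{ap}(\pi)-y_{ap}(\pi')\bigr)^2,
\end{equation}
where $y_{ap}$ means $y_{pa}$ if $p$ is a predecessor.

We count how often each term on the right is used. Since $k-i\le2H$, each square in the last sum is a term of $\CE^R_T(y_R)$, where $R$ is the
rectangle of $a$ and~$p$. That term determines $\pi$, $b$ and~$c$, and leaves two choices for~$a$. So it is used at most twice.
The term $\dv_a(\pi)^2$ is used at most $w$ times.

Now fix $\pi'$ and~$a$. The cell $(k,l)$ determines~$\pi$. Let $A$ and $B$ be the sets of values of $k$ and $l$ that occur. Each has at most
$2H+1$ elements, by the bound on reach. In $\pi'$, each row of $A$ is matched beyond the last neighbour of row~$i$, and each column of $B$ is matched
beyond the last neighbour of column~$j$. So a point in a row of $A$ and a point in a column of $B$ always form an inversion. Switching
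$\min\{|A|,|B|\}$ disjoint pairs of this kind gives $a$ that many successors. Hence $\min\{|A|,|B|\}\le w$, and $\dv_a(\pi')^2$ is used at most
$w(2H+1)$ times. By~\eqref{eq:destroy}, the sum over this group is at most $Cw^3\CR+12w\CT$.

Substitute the three bounds in~\eqref{eq:maximal}. The coefficient of $\CE(f)$ on the right is $26w^2/H=\frac12$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gap}
If $|\Omega|\ge2$, then $\gamma\ge1/(Cw^4)$.
\end{lemma}

\begin{proof}
Let $Lf=\gamma f$ with $f\neq0$. Lemmas~\ref{lem:bochner} and~\ref{lem:recover} give
$\gamma\,\CE(f)=\|Lf\|^2\ge\CT+\CR\ge\CE(f)/(Cw^4)$.
\end{proof}

\subsection{The induction}

A spectral gap bounds the mixing time only with an extra factor $\ln|\Omega|$, which is typically of order~$n$. To remove it we use the terms
$\CE^R(y_R)$ in Lemma~\ref{lem:bochner}. Lemma~\ref{lem:recover} needs only the part of $\CE^R$ near~$R$. The remainder is the Dirichlet form of a
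smaller monotone graph, to which an induction hypothesis applies.

\begin{lemma}\label{lem:lsi}
There is an absolute constant $c>0$ such that every monotone graph of width at most $w$ satisfies
\[
 \frac{c}{w^5\ln w}\,\Ent_\Omega(f^2)\le\CE(f)\qquad\text{for all }f.
\]
\end{lemma}

\begin{proof}
We choose $c$ small below; the constants $C$ do not depend on it. The statement is trivial if $|\Omega|=1$. Suppose $G$ is a counterexample with the
fewest rows, so that $\rho<c/(w^5\ln w)$. For small $c$, Lemma~\ref{lem:gap} excludes $\rho=\gamma/2$. Let $g$ be the function given by
Lemma~\ref{lem:standard}(a), and define $y$, $\CR$ and $\CT$ from $f=g$. Write $\CE=\CE(g)$, which is positive.

For $\sigma\in\Omega_R$, let $\phi_R(\sigma)$ be the sum of $g^2$ over the two extensions of $\sigma$ by cells of~$R$. Then
$\sum_\sigma\phi_R(\sigma)\le\|g\|^2=|\Omega|$. The derivative of $x\ln x^2$ is $2+\ln x^2$, so the mean value theorem gives
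\begin{equation}\label{eq:extremal}
 \|Lg\|^2=\rho\,\langle Lg,g\ln g^2\rangle\le\rho\sum_R\sum_{\sigma\in\Omega_R}y_R(\sigma)^2\bigl(2+\ln\phi_R(\sigma)\bigr).
\end{equation}

Partition $\Omega_R$ into classes $S$ according to the points in the rows $T(R)$. By the log-sum inequality,
\[
 \sum_{S}y_R^2\ln\phi_R\le\Ent_S(y_R^2)+\Bigl(\sum_Sy_R^2\Bigr)\ln\frac{|\Omega|}{|S|},
\]
where the sums run over $\sigma\in S$. By Lemma~\ref{lem:basic}(d), each class is the set of perfect matchings of a smaller monotone graph of width at
most~$w$. The switches within classes are those that avoid $T(R)$. So the minimality of $G$ shows that the quantities $\rho\Ent_S(y_R^2)$, summed over the classes,
total at most $\CE^R(y_R)-\CE^R_T(y_R)$.

Let $d(\sigma)=\sum_{r\in T(R)}|r-\sigma(r)|$. The cells of $R$ and the points of $\sigma$ in the rows $T(R)$ lie in a diagonal square of side at most
$2h(R)+1+2H+2d(\sigma)$. Hence, for $\sigma\in S$, Lemma~\ref{lem:measure} gives
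\[
 2+\ln\frac{|\Omega|}{|S|}\le C\ln w\,\bigl(w^2+h(R)+d(\sigma)\bigr).
\]
Insert these bounds in~\eqref{eq:extremal} and compare with Lemma~\ref{lem:bochner}. The terms $\CE^R(y_R)$ cancel, leaving
\begin{equation}\label{eq:withT}
 \CR+\CT\le C\rho\ln w\sum_R\sum_{\sigma}y_R(\sigma)^2\bigl(w^2+h(R)+d(\sigma)\bigr).
\end{equation}
The same argument with the single class $S=\Omega_R$ gives
\begin{equation}\label{eq:withoutT}
 \CR\le C\rho\ln w\sum_R\|y_R\|^2\bigl(w+h(R)\bigr).
\end{equation}

To deal with $d$, fix $R$ and $r\in T(R)$. By Lemma~\ref{lem:basic}(c), there are at least $|r-\sigma(r)|-2$ falling switches of $\sigma$ that involve row~$r$.
For each such switch, from $\sigma$ to $\sigma'$, we have
\[
 y_R(\sigma)^2\le2\bigl(y_R(\sigma)-y_R(\sigma')\bigr)^2+2y_R(\sigma')^2 .
\]
Each $\sigma'$ has fewer than $2w$ rising switches that involve row~$r$. Summing over $\sigma$, $r$ and~$R$, and noting that a switch involves at most two
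rows of $T(R)$, we obtain
\[
 \sum_R\sum_\sigma y_R(\sigma)^2d(\sigma)\le4\CT+4H(4w+2)\,\CE .
\]
With this and Lemma~\ref{lem:reach}, inequalities~\eqref{eq:withT} and~\eqref{eq:withoutT} become
\[
 \CR+\CT\le C\rho\ln w\,(w^3\CE+\CR+\CT),\qquad \CR\le C\rho\ln w\,(w\CE+\CR).
\]
If $c$ is small, then $C\rho\ln w\le\frac12$. It follows that $\CT\le C\rho\,w^3\ln w\;\CE$ and $\CR\le C\rho\,w\ln w\;\CE$.
Lemma~\ref{lem:recover} now gives $\CE\le C\rho\,w^5\ln w\;\CE\le Cc\,\CE$, which is false for small~$c$.
\end{proof}

It remains to pass to discrete time. The switch graph has maximum degree at most $\binom n2$, so every eigenvalue of $P=I-2L/n^2$ is at least $-1+2/n$.
The nonnegative eigenvalues of $P$ are at most the corresponding eigenvalues of $e^{-2L/n^2}$. So the $L^2$ distance from uniformity after $t$ steps is at
most that of $e^{-sL}$ at time $s=2t/n^2$, plus $|\Omega|^{1/2}e^{-2t/n}$. Since $\ln|\Omega|\le n\ln w$, the second term is at most $\varepsilon$ once
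$t\ge n^2\ln w+n\ln\varepsilon^{-1}$. The first is controlled by Lemmas~\ref{lem:standard}(b), \ref{lem:gap} and~\ref{lem:lsi}. Total variation distance is at most
half the $L^2$ distance, so we have proved our main result.

\begin{theorem}\label{thm:main}
On any monotone graph with $n$ rows and width at most $w$, where $2\le w\le n$, the switch chain has mixing time
\[
 \tmix(\varepsilon)=O\bigl(w^4n^2\,(\,w\log w\log n+\log\varepsilon^{-1})\bigr).
\]
In particular, the mixing time is $O(n^2\log n)$ in every class of monotone graphs that omits some $K_{t,t}$.
\end{theorem}

The last statement holds because a graph of width at least $t$ contains~$K_{t,t}$. Using only Lemma~\ref{lem:gap} and the bound on~$|\Omega|$ gives the
alternative estimate $O(w^4n^3\log w)$ for fixed~$\varepsilon$. This is never worse than the $O(n^7\log n)$ of~\cite{DJM}.

\section{Conclusions}\label{sec:conclusions}

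Theorems~\ref{thm:domino} and~\ref{thm:main} confirm the conjecture of~\cite{DGH} for every hereditary class of monotone graphs that omits the domino or a
complete bipartite graph. What is left is the case in which dominoes and large blocks occur together. Lemma~\ref{lem:bochner} still holds there with no loss.
The dependence on width comes from the counting in Lemmas~\ref{lem:measure}, \ref{lem:reach} and~\ref{lem:recover} and from the size of $T(R)$, and we do not
expect the exponent~5 to be sharp.

The dependence cannot be removed from Lemma~\ref{lem:lsi} altogether. Take $\nbh(1)=[1,2]$, $\nbh(2)=[1,n]$, and $\nbh(i)=[2,n]$ for $i\ge3$, where $n\geq 3$. The matchings
with $\pi(1)=2$ form a fraction $1/n$ of~$\Omega$, and each has exactly one switch leading out of this set. The indicator function of the set shows that
$\rho\le1/\ln n$. So the log-Sobolev constant alone cannot give the full conjecture. A natural next step would be to prove a modified logarithmic
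Sobolev inequality with a constant independent of the width.

\end{document}
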